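\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sing}{\mathrm{sing}}

\title{An inverse mapping theorem for generically one-to-one maps\\ on singular spaces, and a blow-analytic counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

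\begin{document}
\maketitle

\begin{abstract}
Campesato proved that a blow-Nash self-homeomorphism of a real algebraic set whose Jacobian is bounded from below has an inverse with the same two properties. We show that it is enough for the map to be proper and generically one-to-one. It need not be continuous, and if it is, then it is automatically a homeomorphism of the top-dimensional part.

We also remove the semialgebraicity assumption. The theorem holds for blow-analytic self-maps of compact real analytic sets and of real analytic germs, with a generically arc-analytic inverse. This conclusion cannot be improved to a blow-analytic inverse: for every $n\ge5$ we construct a blow-analytic homeomorphism of $(\R^n,0)$, with Jacobian bounded from above and from below, whose inverse is not blow-analytic. This disproves the non-semialgebraic form of a conjecture of Fukui, Kurdyka and Parusi\'nski.
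\end{abstract}

\tableofcontents

\section{Introduction}

Following T.-C. Kuo \cite{Kuo85}, a map is \emph{blow-analytic} if it becomes analytic on a finite sequence of blowings-up with non-singular centers. The semialgebraic counterpart is called \emph{blow-Nash}. Following K. Kurdyka \cite{Kur88}, a map is \emph{arc-analytic} if it sends analytic arcs to analytic arcs. It is \emph{generically arc-analytic} if it does so for the arcs not contained in some subset of smaller dimension. For continuous semialgebraic maps, this last property is equivalent to being blow-Nash \cite{BM90,Cam16}.

T. Fukui, K. Kurdyka and A. Parusi\'nski \cite{FKP10} used motivic integration to invert such maps on $(\R^n,0)$. J.-B. Campesato then treated singular sets \cite[Theorem 3.5]{Cam16}: \emph{if a semialgebraic self-homeomorphism of a real algebraic set is blow-Nash and its Jacobian is locally bounded from below, then the same holds for its inverse.} These four authors later allowed two different algebraic germs with the same motivic measure \cite[Theorem 4.13]{CFKP19}. In all these results the map is semialgebraic and is assumed to be a homeomorphism.

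We remove both assumptions. Let $X$ be a real algebraic set, a compact real analytic set or a real analytic germ. Let $f$ be a self-map of $X$ which is blow-Nash in the first case and blow-analytic in the other two. It may be undefined on a subset of smaller dimension. Our main result, Theorem \ref{thm:main}, says: \emph{if $f$ is proper and generically one-to-one, and its Jacobian is locally bounded from below, then its Jacobian is locally bounded from above and $f$ has a generically arc-analytic inverse. If moreover $f$ is continuous, then it is a homeomorphism of the top-dimensional part of $X$.} In the algebraic case the inverse is blow-Nash, and for rational maps properness is automatic. The homeomorphism assertion should be compared with Parusi\'nski's theorem that an injective regular self-map of a real algebraic set is a homeomorphism \cite{Par04}.

One expects the inverse to be blow-analytic in the analytic case. On $(\R^n,0)$ this is part of the last conjecture of \cite[\S1.2]{FKP10}, taken without its parenthesized semialgebraicity hypothesis. Theorem \ref{thm:counter} shows that \emph{this is false for every $n\ge5$}. To get a statement which is symmetric in $f$ and $f^{-1}$, we replace sequences of blowings-up by the more general modifications of subsection \ref{sect:geom}.

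As in \cite{FKP10,Cam16,CFKP19}, the proof compares motivic volumes. The obstacle named in \cite{FKP10} is the lack of a suitable virtual Poincar\'e polynomial outside the semialgebraic category. In subsection \ref{sect:beta} we construct one which is invariant under analytic bijections. It is defined on injective images of analytically constructible sets. We have no general result on complements of such sets, so the change of variables inequality of subsection \ref{sect:cov} rests on a parametrization of the jets which do \emph{not} lift. The algebraic and local cases are reduced to the compact one by doubling. Injectivity is obtained by applying the same inequality to $f\times f$ along the diagonal. Section \ref{sect:counter} contains the counterexample and uses no motivic integration.

\section{Preliminaries}

Manifolds are real analytic and without boundary, and homology has coefficients in $\Z_2$. We use Cartan's Theorems A and B, and the fact that a compact manifold embeds in some $\R^m$ as an analytic retract of a tubular neighborhood. A \emph{sequence of blowings-up} is finite and has closed, non-singular, nowhere dense centers. We use resolution of singularities and principalization of ideals \cite{Hir64,BM97}, in particular through the following consequence.
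\begin{itemize}
\item[(P)] Let $\pi:Y'\to Y$ be a sequence of blowings-up. Let $\phi:M\to Y$ be an analytic map from a manifold, sending no component into the union of the images of the centers. Near any compact subset of $M$, the map $\phi$ lifts to $Y'$ after a sequence of blowings-up of $M$. For algebraic data this holds globally.
\end{itemize}
For the o-minimal properties of globally subanalytic sets, including Hardt triviality, see \cite{vdD98}.

\subsection{Constructible and admissible sets}

Let $T$ be a compact manifold. An \emph{analytic subset} of $T$ is the zero set of an analytic function on $T$. These are the closed sets of a noetherian topology, and their boolean combinations are called \emph{constructible}. We view $T\times\R^l$ inside $T\times(\PP^1)^l$. A function on $T\times\R^l$ is \emph{polynomial} if it belongs to $\mathcal O(T)[x_1,\dots,x_l]$. Its zero set is constructible.

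\begin{defn}
A \emph{presentation} of $A\subset T$ is a triple $(V,D,\pi)$, where $V$ is a compact manifold, possibly with components of different dimensions, $D\subset V$ is a nowhere dense analytic subset, and $\pi:V\to T$ is an analytic map sending $V\setminus D$ bijectively onto $A$. A set is \emph{admissible} if it has a presentation. A map is \emph{admissible} if its graph is.
\end{defn}

If $A\neq\varnothing$ then $\dim D<\dim V=\dim A$.

\begin{lemma}
Constructible sets are admissible. Admissible sets are stable under finite disjoint unions, products and intersections, under preimages by admissible maps, and under images by injective admissible maps. Admissible maps are stable under composition.
\end{lemma}
\begin{proof}
Disjoint unions, products and injective images under analytic maps of the ambient manifolds are clear. Let $Z,Z'$ be analytic subsets. A resolution of $Z$ presents $Z\setminus(Z'\cup Z_\sing)$, once the components lying over $Z'\cup Z_\sing$ are discarded. Noetherian induction gives the first assertion. Given two presentations, $A_1\cap A_2$ is an injective image of the constructible set $(V_1\setminus D_1)\times_T(V_2\setminus D_2)$. The remaining sets and graphs are injective projections of intersections of admissible sets.
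\end{proof}

\subsection{The virtual Poincar\'e polynomial}\label{sect:beta}

\begin{thm}\label{thm:beta}
One can attach to each admissible set $A$ a polynomial $\beta(A)\in\Z[u]$ so that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\beta(A\sqcup B)=\beta(A)+\beta(B)$ and $\beta(A\times B)=\beta(A)\beta(B)$;
\item $\beta$ is invariant under admissible bijections;
\item $\beta(M)=\sum_k\dim H_k(M)u^k$ for a compact manifold $M$;
\item if $A\ne\varnothing$, then $\beta(A)$ has degree $\dim A$ and a positive leading coefficient.
\end{enumerate}
\end{thm}

The semialgebraic theory is due to C. McCrory, A. Parusi\'nski and G. Fichou \cite{MP03,Fic05,MP11}. B. Totaro \cite{Tot02} announced virtual Betti numbers for compactified real analytic spaces. What we need in addition is (ii), although an analytic bijection need not send analytic strata to constructible sets. The filtration below is modelled on the Nash constructible filtration of \cite{MP11}, and it plays the role of the Gersten complex in \cite{GS96}.

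Let $C_k(T)$ be the $\Z_2$-vector space of subanalytic subsets of $T$ of dimension at most $k$, under symmetric difference, modulo those of dimension less than $k$. With the usual boundary $\partial$, these chains compute $H_*(T)$ \cite{Har75}. For $A\subset T$ subanalytic, $C_k(A)$ consists of the classes of subsets of $A$. Every subanalytic map $\phi$ acts functorially on chains: $\phi_*[S]$ is the class of the set of points with a finite odd number of preimages in $S$. Analytic maps of compact manifolds commute with $\partial$.

For $q\ge0$, let $F_qC_k(T)$ be spanned by the chains
\begin{equation}\label{eq:gen}
\alpha_*[g_1>0,\dots,g_q>0],
\end{equation}
where $\alpha:P\to T$ is analytic, $P$ is a compact manifold of pure dimension $k$, and $g_i\in\mathcal O(P)$. Set $F_q=0$ for $q<0$. We have $F_q\subset F_{q+1}$.

\begin{lemma}
$\partial F_qC_k(T)\subset F_{q-1}C_{k-1}(T)$.
\end{lemma}
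\begin{proof}
After blowing up $P$, we may assume that the $g_i$ in \eqref{eq:gen} are monomial with respect to a simple normal crossing divisor. Let $H$ be one of its smooth connected components. If all the $g_i$ have even order along $H$, then $H$ does not contribute to the boundary.

Otherwise, say $g_1$ has odd order. Replacing some $g_i$, $i\ge2$, by $g_1g_i$ does not change the chain, so we may assume that $g_i$ has even order $2m_i$ for $i\ge2$. Let $\delta$ be the sum of the squares of global generators of the ideal of $H$. The contribution of $H$ is the part of $H$ where the $q-1$ analytic functions $g_i/\delta^{m_i}$, $i\ge2$, are positive.
\end{proof}

\begin{lemma}\label{lem:funct}
Let $A\subset T$ and $\phi:A\to T'$ be admissible, and let $c\in F_qC_k(T)$. Then $c\cap A\in F_qC_k(T)$ and $\phi_*(c\cap A)\in F_qC_k(T')$.
\end{lemma}
\begin{proof}
We may assume that $c$ is the chain \eqref{eq:gen}. Let $\Gamma$ be the graph of $\phi$. The admissible set $\{(x,y)\in P\times T':(\alpha(x),y)\in\Gamma\}$ projects bijectively onto $\alpha^{-1}(A)$. Take a presentation of it and keep the components of dimension $k$. This gives analytic maps $a:P'\to P$ and $b:P'\to T'$. If $c'=[g_1a>0,\dots,g_qa>0]$, then $(\alpha a)_*c'=c\cap A$ and $b_*c'=\phi_*(c\cap A)$.
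\end{proof}

Fix $p\ge0$. For $A\subset T$ admissible, set $W_k(A)=F_{k-p}C_k(T)\cap C_k(A)$. In general $W(A)$ is only a graded vector space. For a compact manifold it is a complex.

\begin{lemma}\label{lem:pure}
For a compact manifold $M$, we have $H_k(W(M))=H_k(M)$ if $k\ge p$, and $H_k(W(M))=0$ if $k<p$.
\end{lemma}
\begin{proof}
We use a decomposition of the diagonal. Assume that $M\subset\R^m$ is connected, with analytic retraction $r$. By Thom's theorem there are analytic maps $b_j:B_j\to M$ from compact connected manifolds which represent a basis of $H_*(M)$. It suffices to show that a cycle $c\in F_qC_k(M)$ is congruent modulo $\partial F_{q+1}C_{k+1}(M)$ to a combination of the $b_{j*}[B_j]$ with $\dim B_j=k$.

The maps $b_i\times b_j$ generate the unoriented bordism of $M\times M$ over the bordism ring \cite[\S17]{CF64}. So the diagonal is bordant to a union of products $a_j\times b_j:A_j\times B_j\to M\times M$. Double the bordism and make it analytic. We obtain a compact manifold $Q$, a function $g\in\mathcal O(Q)$ with regular level
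$$g^{-1}(0)=M\sqcup\bigsqcup_jA_j\times B_j,$$
and a map $(a,b):Q\to M\times M$ which restricts to the diagonal and to the analytic maps $a_j\times b_j$. This map may be taken analytic: extend its restriction to $g^{-1}(0)$ analytically with values in $\R^{2m}$, approximate the difference uniformly by $g$ times an analytic map, and retract.

For small $s\in\R^m$, put $\theta_s(x)=r(x+s)$, an analytic diffeomorphism of $M$, and $a_s=\theta_sa$. The map $(x,s)\mapsto a_s(x)$ is a submersion in the variable $s$ alone. Hence the set $\{(x,s):a_s(x)\in c,\ g(x)>0\}$ is locally the product of $c$ with an open set or a half-space. Its boundary is therefore $\{a_s(x)\in c,\ g(x)=0\}$. By Hardt triviality, for generic $s$ the set $z=a_s^{-1}(c)\cap\{g>0\}$ is a $(k+1)$-chain with $\partial z=a_s^{-1}(c)\cap\{g=0\}$.

Write $c$ as a sum of chains \eqref{eq:gen}. For generic $s$, the map $a_s$ is transverse to each $\alpha$, and $z$ is the sum of the images of the chains $[g>0,g_1>0,\dots,g_q>0]$ on the compact manifolds $Q\times_MP$. Thus $z\in F_{q+1}$.

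The part of $\partial z$ in $A_j\times B_j$ is $(\theta_sa_j)^{-1}(c)\times B_j$. It is empty if $\dim B_j>k$. Its image by $b_*$ is zero if $\dim B_j<k$, and is a multiple of $b_{j*}[B_j]$ if $\dim B_j=k$. The part of $\partial z$ in $M$ is the cycle $c'=\theta_s^{-1}(c)\in F_qC_k(M)$. So the claim holds for $c'$.

Finally, define $G:M\times S^1\to M$ by $G(x,\varphi)=\theta_{s(1+\cos\varphi)/2}(x)$. Then $c+c'$ is the boundary of $G_*(c'\times[\sin\varphi>0])\in F_{q+1}$.
\end{proof}

Let $\Z_2[A]$ be the vector space with basis $A$. A linear map $\Z_2[A]\to\Z_2[B]$ is \emph{admissible} if $A$ has a finite partition into admissible sets on each of which the map is $a\mapsto\phi_1(a)+\dots+\phi_l(a)$, with $l\ge0$ and the $\phi_i$ admissible. It is \emph{analytic} if $A$ and $B$ are compact manifolds, the pieces are connected components, and the $\phi_i$ are analytic.

Admissible linear maps are stable under sums and composition. By Lemma \ref{lem:funct} they act functorially on $W$, by $\sum\phi_{i*}$ on each piece. This action does not depend on the chosen expression. Indeed, if $\sum\phi_i$ vanishes pointwise, then the $\phi_i$ are equal in pairs on each piece of some subanalytic partition. Analytic linear maps act by chain maps.

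A \emph{split kernel with basis $A$} consists of an analytic linear map $\psi:\Z_2[M]\to\Z_2[M']$ and admissible linear maps $\iota:\Z_2[A]\to\Z_2[M]$, $\kappa:\Z_2[M]\to\Z_2[A]$ and $h:\Z_2[M']\to\Z_2[M]$ such that
$$\psi\iota=0,\qquad\kappa\iota=1,\qquad\iota\kappa+h\psi=1.$$
Then $W(\psi):=\ker\psi_*=\iota_*W(A)$ is a subcomplex of $W(M)$. The \emph{trivial} split kernel has $A=M$, $\psi=0$ and $\iota=\kappa=1$.

\begin{lemma}\label{lem:index}
There is an integer-valued additive function $\chi_p$ on admissible sets, invariant under admissible bijections, with the following property. For each split kernel with basis $A$, the complex $W(\psi)$ has finite-dimensional homology and Euler characteristic $\chi_p(A)$.
\end{lemma}
\begin{proof}
We use induction on the dimension, starting from $\chi_p(\varnothing)=0$. Assume the lemma for sets of dimension less than $n$, and let $\dim A\le n$. For a presentation $(V,D,\pi)$ of $A$, put
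$$e(V,D)=\chi(W(V))-\chi_p(D).$$
This makes sense by Lemma \ref{lem:pure}. If $\dim A<n$, it equals $\chi_p(A)$ by induction.

Consider a split kernel with basis $A$. Call the presentation \emph{adapted} if the restriction of $\iota\pi$ to $V\setminus D$ extends to an analytic linear map $\psi':\Z_2[V]\to\Z_2[M]$. Adapted presentations exist: on each piece where $\iota=\sum\phi_i$, present the graph of $(\phi_1,\dots,\phi_l)$. We claim that
\begin{equation}\label{eq:adapted}
\chi(W(\psi))=e(V,D)\quad\text{for every adapted presentation.}
\end{equation}
The set where finitely many continuous maps are equal in pairs is closed. Hence the identity $\psi\psi'=0$ extends from $V\setminus D$ to $V$, and $\psi'=\iota\kappa\psi'$. Let $s:A\to V\setminus D$ be the inverse of $\pi$, so that $\psi's=\iota$. Let $\kappa':\Z_2[V]\to\Z_2[D]$ be the coordinate projection, and put
$$h'=s\kappa,\qquad\iota'=(1+h'\psi')|_{\Z_2[D]}.$$
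We have $\psi'h'\psi'=\psi'$, $\kappa'h'=0$ and $h'\psi's=s$. These three identities give respectively $\psi'\iota'=0$, $\kappa'\iota'=1$ and $\iota'\kappa'+h'\psi'=1$. So we have a split kernel with basis $D$, to which the induction hypothesis applies. The exact sequence of complexes
$$0\to W(\psi')\to W(V)\xrightarrow{\psi'_*}W(\psi)\to0$$
proves finite-dimensionality and \eqref{eq:adapted}.

It remains to see that $e(V,D)$ depends only on $A$. Let $(V',D')$ present the subset $V\setminus D$ of $V$, and let $(V'',D'')$ present $D$. Their disjoint union presents $V$ and is adapted to the trivial split kernel of $V$. By \eqref{eq:adapted},
$$\chi(W(V))=e(V',D')+e(V'',D'')=e(V',D')+\chi_p(D),$$
that is, $e(V',D')=e(V,D)$. Given two presentations of $A$, a presentation of $(V_1\setminus D_1)\times_A(V_2\setminus D_2)$ presents both sets $V_i\setminus D_i$. So we may set $\chi_p(A)=e(V,D)$. Additivity is clear. Invariance follows by presenting the graph of the bijection.
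\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Put $\beta(A)=\sum_p(-1)^p(\chi_p(A)-\chi_{p+1}(A))u^p$. Lemmas \ref{lem:index} and \ref{lem:pure} give additivity, (ii) and (iii). For a presentation we have $\beta(A)=\beta(V)-\beta(D)$. By induction on the dimension, $\beta(A)$ is a polynomial satisfying (iv). Multiplicativity follows in the same way from the K\"unneth formula.
\end{proof}

\begin{rem}\label{rem:affine}
Let $B\subset T\times\R^l$ be constructible. Let $Z\subset B\times\R^{l'}$ be defined by finitely many equations which are affine in the last $l'$ variables and have polynomial coefficients. Suppose that the non-empty fibers over $B$ have dimension $e$. The image $Z'\subset B$ is defined by rank conditions, so it is constructible. Moreover $\beta(Z)=u^e\beta(Z')$, as one sees by partitioning $Z'$ according to the first non-zero minor of size $l'-e$.
\end{rem}

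\subsection{Geometric settings}\label{sect:geom}

Let $X\subset\R^m$ have dimension $d\ge1$. We work in one of three cases.
\begin{itemize}[nosep]
\item[(A)] $X$ is an algebraic set. Manifolds over $X$ and their maps to $X$ are Nash.
\item[(C)] $X$ is compact and is the zero set of an analytic function on an open subset of $\R^m$.
\item[(L)] $X$ is an analytic germ at $0$. Manifolds over $X$ are germs along a compact set, and a map to $X$ is \emph{proper} if this compact set is its fiber over $0$.
\end{itemize}
Let $X^*$ be the set of points where $X$ has local dimension $d$.

\begin{defn}
A \emph{parametrization} of $X$ is a proper analytic map $\sigma:M\to X$, from a manifold of pure dimension $d$, which is one-to-one on a dense open subset of $M$. No surjectivity is required. It is a \emph{modification} if there is a closed subanalytic set $S\subset X$, with $\dim S<d$, such that every germ of analytic arc on $X$ not contained in $S$ lifts to an analytic arc on $M$.
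\end{defn}

The image of a modification is $X^*$. The $d$-dimensional part of a resolution of $X$ by a sequence of blowings-up is a modification. The map $x\mapsto x^3$ is a parametrization of $\R$ which is not a modification.

For an analytic map $\sigma$ defined on a $d$-manifold, $\cJ_\sigma$ is the ideal generated by the $d$-minors of its Jacobian matrix. In local coordinates, $|J\sigma|$ is the norm of the vector of these minors.

\subsection{Arcs \& jets}

Let $N\subset\R^m$ be a compact manifold of pure dimension $d$, with analytic retraction $r$. Let $\cL(N)$ be the set of germs of analytic arcs on $N$. The set $\cL_n(N)$ of their $n$-jets consists of the $a\in\R[t]^m$ of degree at most $n$ such that $a(0)\in N$ and $r(a)\equiv a\bmod t^{n+1}$. It is defined by polynomial equations in $N\times\R^{mn}$. An analytic map $\tau$ induces polynomial maps $\tau_n$ on jets.

If $A\subset\cL(N)$ is the preimage of a constructible set $A_n\subset\cL_n(N)$, put $\mu(A)=u^{-nd}\beta(A_n)$. By Remark \ref{rem:affine} this does not depend on $n$, and its degree is at most $d$. Order the field $\mathbb Q((u^{-1}))$ by declaring $x\succ0$ when the leading coefficient of $x$ is positive. For $K\subset N$ constructible and $\fa$ a coherent ideal with nowhere dense zero set, put
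$$I(N,K,\fa)=\sum_{k\ge0}u^{-k}\,\mu\{\gamma:\gamma(0)\in K,\ \ord_\gamma\fa=k\}.$$

Let $\bigcup E_i$ be a simple normal crossing divisor. Write $E_J=\bigcap_{i\in J}E_i$ and $E_J^\bullet=E_J\setminus\bigcup_{i\notin J}E_i$. If $\fa$ is the ideal of $\sum\nu_iE_i$ and $K$ is a union of strata $E_J^\bullet$, then the usual formula holds:
\begin{equation}\label{eq:snc}
I(N,K,\fa)=\sum_{E_J^\bullet\subset K}\beta(E_J^\bullet)\prod_{i\in J}\frac{u-1}{u^{\nu_i+1}-1}.
\end{equation}
Indeed, $E_J^\bullet$ has a finite constructible partition such that, along each piece, $d$ global analytic functions give local coordinates adapted to the divisor. So the arcs with origin in $E_J^\bullet$ and orders $j_i\ge1$ along the $E_i$, $i\in J$, have measure $\beta(E_J^\bullet)(u-1)^{|J|}u^{-\sum j_i}$. It remains to sum the geometric series.

The next lemma chooses a generic arc above all the jets at once.

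\begin{lemma}\label{lem:tail}
Let $S\subset N$ be closed, subanalytic and nowhere dense, and let $n\ge0$. There is $\theta\in\R[t]^m$ such that, for every $a\in\cL_n(N)$, the arc
$$\gamma_a(t)=r\big(a(t)+t^{n+1}\theta(t)\big),$$
whose $n$-jet is $a$, lies outside $S$ for small $t>0$.
\end{lemma}
\begin{proof}
Fix $l>\dim\cL_n(N)$ and let $\Theta$ be the space of the $\theta$ of degree less than $l$. The set $B$ of pairs $(a,\theta)$ for which the arc lies in $S$ for all small $t>0$ is globally subanalytic. Its fiber over $a$ is covered by countably many sets, each defined by requiring $a(t_j)+t_j^{n+1}\theta(t_j)\in r^{-1}(S)$ at $l$ distinct positive rationals $t_j$. By Lagrange interpolation these sets have codimension at least $l$. Hence $\dim B<\dim\Theta$. By o-minimality, any $\theta$ outside the projection of $B$ works.
\end{proof}

\section{The main theorem}

Let $\sigma$ be a modification and $\tilde\sigma$ a parametrization of $X$ with the same source. They define a map $f=\tilde\sigma\sigma^{-1}$ on a dense open subset of $X^*$:
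$$\xymatrix{&M\ar[dl]_\sigma\ar[dr]^{\tilde\sigma}&\\X\ar@{-->}[rr]_f&&X.}$$
Every proper, generically one-to-one, blow-analytic map (blow-Nash in case (A)) is of this form.

\begin{defn}
The \emph{Jacobian hypothesis} holds at a point of $M$ if $|J\sigma|\le c\,|J\tilde\sigma|$ near this point for some constant $c$. We say that $f$ satisfies the Jacobian hypothesis if it holds at every point of $M$.
\end{defn}

The ratio $|J\tilde\sigma|/|J\sigma|$ is the factor by which $f$ multiplies $d$-dimensional volume. So the hypothesis says that this factor is locally bounded from below, and it is unaffected by blowing up $M$. Once $\cJ_\sigma$ and $\cJ_{\tilde\sigma}$ define normal crossing divisors $\sum\nu_iE_i$ and $\sum\tilde\nu_iE_i$, it reads $\nu_i\ge\tilde\nu_i$, as in \cite{Cam16}.

\begin{thm}[Main theorem]\label{thm:main}
In any of the cases (A), (C), (L), assume that $f$ satisfies the Jacobian hypothesis.
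\begin{enumerate}[label=(\roman*),nosep]
\item The map $\tilde\sigma$ is a modification. The map $f^{-1}=\sigma\tilde\sigma^{-1}$ is generically arc-analytic and satisfies the Jacobian hypothesis.
\item If $f$ extends continuously to $X^*$, then the extension is a homeomorphism of $X^*$.
\item In case (A), $f^{-1}$ is blow-Nash.
\end{enumerate}
\end{thm}

We recover \cite[Theorem 3.5]{Cam16} in case (A) when $f$ is a homeomorphism. A version for two different analytic germs is given in Remark \ref{rem:two}.

\begin{cor}\label{cor:rational}
In case (A), let $\sigma$ be a resolution by algebraic blowings-up. Let $\tilde\sigma:M\to X$ be regular and generically one-to-one, and assume that the Jacobian hypothesis holds on $M$. Then $\tilde\sigma$ is proper, so Theorem \ref{thm:main} applies.
\end{cor}

Assertion (iii) has no analytic counterpart, even for homeomorphisms of a non-singular germ.

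\begin{thm}\label{thm:counter}
For every $n\ge5$ there is a blow-analytic homeomorphism $f:(\R^n,0)\to(\R^n,0)$ such that $|\det\mathrm df|$ lies between two positive constants and $f^{-1}$ is not blow-analytic on any neighborhood of $0$.
\end{thm}

\begin{eg}
Generic injectivity is needed in Theorem \ref{thm:main}. On $\R^2$, put $z=x+iy$, $w=x^3+iy$ and $f(z)=zw/\bar w$. This map is continuous, proper and blow-Nash. Its Jacobian $1+2(x^4+3x^2y^2)/(x^6+y^2)$ is at least $1$, and is unbounded near $0$.

Properness is needed for Nash maps, since $x\mapsto x+\sqrt{1+x^2}$ does not have dense image in $\R$.

Continuity does not follow from the hypotheses. The map $(p,\zeta)\mapsto\big(p,\zeta\,\frac{p_1+ip_2}{p_1-ip_2}\big)$ of $S^2\times S^1$ is birational and preserves volume, and it has no continuous extension.
\end{eg}

\begin{rem}
We do not decide whether $5$ is the least possible dimension in Theorem \ref{thm:counter}, nor whether a bi-Lipschitz example exists. Theorem \ref{thm:main} applies to a subanalytic generically arc-analytic map only if it becomes analytic on some modification. We do not prove that such a modification always exists.
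\end{rem}

\section{Proof of the main theorem}

\subsection{Change of variables}\label{sect:cov}

Let $\tau:M\to N$ be an analytic map between compact manifolds of pure dimension $d$, one-to-one on a dense open set. Assume that $\cJ_\tau$ defines a simple normal crossing divisor, with support $C$. On $M\setminus C$ the map $\tau$ is a local diffeomorphism, so it is injective there. Consequently \emph{an arc on $N$ has at most one lift not contained in $C$}.

\begin{prop}\label{prop:cov}
Let $K\subset N$ be constructible and let $\fa$ be a coherent ideal on $N$ with nowhere dense zero set. Then
$$I(M,\tau^{-1}K,\cJ_\tau\cdot\tau^*\fa)\preceq I(N,K,\fa).$$
Moreover, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item equality holds;
\item every arc with origin in $K$ which is not contained in $\tau(C)$ lifts to $M$;
\item for some closed nowhere dense subanalytic $S\subset N$, every arc with origin in $K$ which is not contained in $S$ lifts to $M$.
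\end{enumerate}
\end{prop}

Over each component of $N$ which meets $\tau(M)$, the degree of $\tau$ modulo $2$ is $1$. So $\tau(M)$ is a union of components. Any other component either misses $K$ and plays no role, or contributes positively to the right-hand side and violates (b) and (c), by Lemma \ref{lem:tail}. We may therefore assume that $\tau$ is onto.

Let $\Delta_e$ be the set of arcs $\eta$ on $M$ with $\ord_\eta\cJ_\tau=e$. For $n\ge2e$, let $\Delta_{e,n}$ be the constructible set of their $n$-jets, and put $Y_{e,n}=\tau_n(\Delta_{e,n})$. The next lemma is the key lemma of J. Denef and F. Loeser \cite[Lemma 3.4]{DL99} in our category; compare \cite[Lemma 4.2]{KP03} and \cite[Lemma 4.5]{Cam16}.

\begin{lemma}\label{lem:DL}
Let $n\ge2e$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\eta\in\Delta_e$ and $\gamma\equiv\tau\eta\bmod t^{n+1}$, then $\gamma$ has a lift $\eta'\in\Delta_e$ with $\eta'\equiv\eta\bmod t^{n+1-e}$.
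\item The sets $Y_{e,n}$, $e\le n/2$, are admissible and pairwise disjoint. Sending $\tau_n\eta$ to the $(n-e)$-jet of $\eta$ defines an admissible map $\ell_{e,n}:Y_{e,n}\to\cL_{n-e}(M)$.
\item For $A\subset\cL_n(N)$ constructible, $\beta(A\cap Y_{e,n})=u^{-e}\beta(\Delta_{e,n}\cap\tau_n^{-1}A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In local coordinates, let $J(t)$ be the Jacobian matrix of $\tau$ along $\eta$. The matrix $J^*=t^eJ^{-1}$ is analytic. Write $\gamma=\tau\eta+t^{n+1}y$. By Taylor's formula, the equation $\tau(\eta+t^{n+1-e}v)=\gamma$ becomes
$$v+t^{n+1-2e}G(t,v)=J^*y$$
with $G$ analytic. The implicit function theorem solves it. The new arc lies in $\Delta_e$ because $n+1-e>e$. This proves (i). By uniqueness of lifts, the $Y_{e,n}$ are disjoint and $\ell_{e,n}$ is well defined.

Project the graph of $\tau_n|_{\Delta_{e,n}}$ to $\cL_{n-e}(M)\times\cL_n(N)$. The condition on the order of $\cJ_\tau$ depends only on the $(n-e)$-jet. The other equations are affine in the last $e$ coefficients of the jet, since $2(n+1-e)>n$. A non-empty fiber is a translate of the kernel of $J$ on $(\R[t]/t^e)^d$, which has dimension $e$ by the theory of elementary divisors. The image of the projection is the graph of $\ell_{e,n}$. Remark \ref{rem:affine} now gives (ii) and (iii).
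\end{proof}

\begin{lemma}\label{lem:rest}
The set $R_n=\cL_n(N)\setminus\bigcup_{e\le n/2}Y_{e,n}$ is admissible.
\end{lemma}
\begin{proof}
We use the following consequence of the preparation theorem \cite{LR97}. If $\varphi(a,t)$ is a bounded globally subanalytic function defined for $0<t<\varepsilon(a)$, then there is $q\ge1$ such that each $t\mapsto\varphi(a,t^q)$ extends analytically across $0$. Moreover, those of these germs which are non-zero have bounded order.

Take the arcs $\gamma_a$ of Lemma \ref{lem:tail} for $S=\tau(C)$. Apply this fact to $\tau^{-1}(\gamma_a(t))$ and to its composites with global generators of $\cJ_\tau$. We get $q$ and $e_0$, independent of $a$, such that $\gamma_a(t^q)$ has a lift $\eta_a\in\bigcup_{e\le e_0}\Delta_e$.

Put $l=q(n+1)-1$ and $n'=l+2e_0$. The $n'$-jet of $\gamma_a(t^q)$ depends polynomially on $a$ and lies in $\bigsqcup_{e\le e_0}Y_{e,n'}$. Composing with the maps $\ell_{e,n'}$ and truncating, we see that the map $\ell:\cL_n(N)\to\cL_l(M)$ sending $a$ to the $l$-jet of $\eta_a$ is admissible.

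Let $e\le n/2$. We claim that $a\in Y_{e,n}$ if and only if $\ell(a)$ is a polynomial in $t^q$ along which $\cJ_\tau$ has order $qe$. If $a\in Y_{e,n}$, then $\gamma_a$ has a lift $\eta\in\Delta_e$, and $\eta_a(t)=\eta(t^q)$ by uniqueness. Conversely, if $\ell(a)=\eta(t^q)$ and the order is $qe$, then $\eta\in\Delta_{e,n}$ and $\tau_n\eta=a$. Thus $R_n$ is the preimage by $\ell$ of a constructible set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Let $A_k$ be the set of arcs with origin in $K$ along which $\fa$ has order $k$. For $n\ge k$, let $A_{k,n}$ be the set of their $n$-jets. By the two lemmas,
$$\mu(A_k)-\sum_{e\le n/2}u^{-e}\mu(\Delta_e\cap\tau_*^{-1}A_k)=u^{-nd}\beta(A_{k,n}\cap R_n)\succeq0.$$
As $n\to\infty$, the left-hand side converges $u^{-1}$-adically to some $\delta_k\succeq0$. The difference of the two integrals is $\sum_ku^{-k}\delta_k$. This proves the inequality. It also shows that (a) holds if and only if, for every $k$,
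\begin{equation}\label{eq:codim}
\dim(A_{k,n}\cap R_n)-nd\longrightarrow-\infty.
\end{equation}

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). By Lemma \ref{lem:tail}, each jet in $A_{k,n}\cap R_n$ is the jet of an arc which lifts. The order of $\cJ_\tau$ along the lift exceeds $n/2$. Let $c\ge1$ bound the sum of the multiplicities of the divisor of $\cJ_\tau$. The lift has order greater than $n/2c$ along some component of $C$. The $n$-jets of such arcs form a set of dimension at most $(n+1)d-n/2c$, whence \eqref{eq:codim}.

(a)$\Rightarrow$(b). Suppose that $\gamma$ has origin in $K$, is not contained in $\tau(C)$, and does not lift. After possibly changing $t$ to $-t$, it avoids $\tau(C)$ for small $t>0$. By Puiseux's theorem, some $\gamma(t^q)$ has a lift $\eta$ in some $\Delta_e$. Since $\gamma$ does not lift, $\eta$ has a non-zero coefficient in a degree $j$ not divisible by $q$.

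Let $\gamma'$ have the same $(j+2e)$-jet as $\gamma$. By Lemma \ref{lem:DL}(i), $\gamma'(t^q)$ has a lift in $\Delta_e$ with the same coefficient in degree $j$. By uniqueness, $\gamma'$ has no lift in any $\Delta_{e'}$. Use Lemma \ref{lem:tail} to choose such a $\gamma'$ in some $A_k$, and put $l=\max(k,j+2e)$. For $n\ge l$, all the $n$-jets above the $l$-jet of $\gamma'$ lie in $A_{k,n}\cap R_n$. They form a set of dimension $(n-l)d$, which contradicts \eqref{eq:codim}.
\end{proof}

\subsection{Comparison of volumes}

\begin{prop}\label{prop:rigid}
Let $\sigma:M\to X$ be a modification and $\tilde\sigma:M\to X$ a parametrization. Let $Y\subset X$ be a possibly empty subset of dimension less than $d$, defined by an analytic function (by a polynomial in case (A)). Let $K$ be either $Y$ or $X\setminus Y$. Assume that $\sigma^{-1}K\subset\tilde\sigma^{-1}K$ and that the Jacobian hypothesis holds at each point of $\sigma^{-1}K$.

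Then $\sigma^{-1}K=\tilde\sigma^{-1}K$. If $K=X$, then $\tilde\sigma$ is a modification and $|J\tilde\sigma|/|J\sigma|$ is locally bounded.
\end{prop}
\begin{proof}
\emph{Normal crossings.} Let $\rho:N\to X$ be the $d$-dimensional part of a resolution by a sequence of blowings-up. It is an isomorphism over the complement of an analytic set $X_\sing$ of dimension less than $d$. Blowing up $M$ changes neither the hypotheses nor the conclusions. By (P), we may therefore assume that $\sigma=\rho\tau_0$ and $\tilde\sigma=\rho\tau_1$, where $\tau_0,\tau_1:M\to N$ are proper and generically one-to-one.

We may also assume that the ideals $\cJ_{\tau_j}$ and $\tau_j^*\cJ_\rho$, and the two pull-backs of an equation of $Y$, are monomial with respect to one simple normal crossing divisor $\bigcup E_i$. In case (A), finitely many blowings-up suffice. Indeed, by the Artin--Mazur theorem \cite[8.4.4]{BCR}, each component of $M$ is an open semialgebraic subset of a non-singular algebraic set on which $\sigma$ and $\tilde\sigma$ are polynomial. Let $\sum\nu_iE_i$ and $\sum\tilde\nu_iE_i$ be the divisors of
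$$\cJ_\sigma=\cJ_{\tau_0}\cdot\tau_0^*\cJ_\rho\qquad\text{and}\qquad\cJ_{\tilde\sigma}=\cJ_{\tau_1}\cdot\tau_1^*\cJ_\rho.$$

\emph{Doubling.} Put $g=|\rho|^2$ and $g_j=g\tau_j$ for $j=0,1$. Consider the critical values of $g$ and of all the restrictions $g_j|_{E_J}$, including $E_\varnothing=M$. Choose $R>0$ larger than all of them in cases (A) and (C). In case (L), choose $R>0$ small, with none of them in $(0,R]$. Then
$$\widehat N=\{(y,z)\in N\times\R:g(y)+z^2=R\},\qquad\widehat M_j=\{(x,z)\in M\times\R:g_j(x)+z^2=R\}$$
are compact manifolds. The preimage of $\bigcup E_i$ in $\widehat M_j$ has simple normal crossings. The map $\widehat\tau_j=\tau_j\times\mathrm{id}:\widehat M_j\to\widehat N$ is generically one-to-one.

If $\omega$ is a local volume form on $N$, then $(\omega\wedge\mathrm dz)/\mathrm d(g+z^2)$ is a local volume form on $\widehat N$, and likewise for $\widehat M_j$. Hence $\cJ_{\widehat\tau_j}$ is the pull-back of $\cJ_{\tau_j}$.

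We claim that the preimages of $E_J$ in $\widehat M_0$ and in $\widehat M_1$ have the same Betti numbers. They are the doubles of $E_J\cap\{g_j\le R\}$. By the gradient flow of $g_j$ on $E_J$, such a double has the homotopy type of the double mapping cylinder of two copies of the inclusion
\begin{align*}
E_J\cap\{g_j>R\}&\subset E_J&&\text{in cases (A) and (C),}\\
E_J\cap\{0<g_j<R\}&\subset E_J\cap\{g_j<R\}&&\text{in case (L).}
\end{align*}
For fixed $j$, the inclusions obtained by varying $R$ are homotopy equivalences. By properness, the families for $j=0$ and $j=1$ are mutually cofinal. So the inclusions between members of the two families are homotopy equivalences too, and the claim follows.

By inclusion--exclusion, the two preimages of $E_J^\bullet$ have the same virtual Poincar\'e polynomial $b_J$. We have $b_J\succ0$ whenever $E_J^\bullet\ne\varnothing$ (as a germ in case (L)).

\emph{Comparison.} Let $\widehat K$ and $\widehat\fa$ be the pull-backs of $K$ and $\cJ_\rho$ to $\widehat N$. Since $\sigma$ is a modification and $\rho$ is injective over $X\setminus X_\sing$, generic arcs on $N$ lift by $\tau_0$. If $\eta$ lifts $\gamma$, then $(\eta,z)$ lifts $(\gamma,z)$. So $\widehat\tau_0$ satisfies condition (c) of Proposition \ref{prop:cov}. That proposition and \eqref{eq:snc} give
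\begin{equation}\label{eq:chain}
\begin{aligned}
I(\widehat N,\widehat K,\widehat\fa)&=\sum_{E_J^\bullet\subset\sigma^{-1}K}b_J\prod_{i\in J}\frac{u-1}{u^{\nu_i+1}-1}\\
&\preceq\sum_{E_J^\bullet\subset\tilde\sigma^{-1}K}b_J\prod_{i\in J}\frac{u-1}{u^{\tilde\nu_i+1}-1}\ \preceq\ I(\widehat N,\widehat K,\widehat\fa).
\end{aligned}
\end{equation}
The middle inequality holds term by term, by the two hypotheses. Both inequalities are therefore equalities. Since each non-empty stratum gives a positive term, $\sigma^{-1}K=\tilde\sigma^{-1}K$.

Suppose that $K=X$. The first equality gives $\nu_i=\tilde\nu_i$ for all $i$. The second shows that $\widehat\tau_1$ satisfies (b). Let $C$ be the critical locus of $\tau_1$. As $\widehat N\to N$ is a covering over $\{g<R\}$, every arc on $\{g<R\}$ not contained in $\tau_1(C)$ lifts by $\tau_1$. In cases (A) and (C), $R$ is arbitrarily large. Thus $\tilde\sigma$ is a modification, with $S=\tilde\sigma(C)\cup X_\sing$.
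\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
(i) This is the case $K=X$ of Proposition \ref{prop:rigid}.

(ii) The map $\sigma\times\sigma$ is a modification of $X\times X$, the map $\tilde\sigma\times\tilde\sigma$ is a parametrization, and this pair satisfies the Jacobian hypothesis. Let $K$ be the diagonal of $X\times X$. If $f$ extends continuously, then $\tilde\sigma=f\sigma$ on all of $M$, so
$$(\sigma\times\sigma)^{-1}K\subset(\tilde\sigma\times\tilde\sigma)^{-1}K.$$
By Proposition \ref{prop:rigid} these sets are equal. In other words, $\sigma$ and $\tilde\sigma$ have the same fibers. Both are proper surjections onto $X^*$, by (i). Hence $f$ is a homeomorphism of $X^*$.

(iii) Keep the notation of the previous proof. Choose a regular function $p$ on $N$ which vanishes on $\tau_1(C)$ and has nowhere dense zero set. The map $\varphi=\sigma\tau_1^{-1}$ is defined outside $\tau_1(C)$ and is locally bounded on $N$, because $\tau_1$ is proper. So $p\varphi$, extended by zero, is continuous, semialgebraic and generically arc-analytic. It is blow-Nash by \cite[Proposition 2.27]{Cam16}, which is the equivalence recalled in the introduction. After a sequence of blowings-up, $p\varphi$ is Nash and $p$ is locally a monomial times a unit. The quotient $\varphi$ is locally bounded, hence Nash.
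\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Let $\overline X$ be the algebraic one-point compactification of $X$. Choose a compact non-singular algebraic set $\overline M$, containing $M$ as a dense Zariski open subset, on which $\sigma$ and $\tilde\sigma$ extend to regular maps into $\overline X$. The extension of $\sigma$ is a modification, because its rational inverse sends a generic arc to a bounded meromorphic arc. Since $\sigma$ is proper, the preimage of $X$ by this extension is $M$. Apply Proposition \ref{prop:rigid} to $\overline X$ with $K=X$. The preimage of $X$ by the extension of $\tilde\sigma$ is then $M$ too, so $\tilde\sigma$ is proper.
\end{proof}

\begin{rem}\label{rem:two}
For an analytic germ $(X,0)$, put $\vol(X)=\frac12I(\widehat N,\widehat K,\widehat\fa)$ with $K=\{0\}$. The first line of \eqref{eq:chain} shows that this depends neither on $R$ nor on $\rho$, since two resolutions are dominated by a third. For algebraic germs it is, up to normalization, the motivic measure used in \cite{CFKP19}.

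Let $\sigma:M\to X$ be a modification, and let $\tilde\sigma:M\to X'$ be a parametrization of another $d$-dimensional germ. Under the Jacobian hypothesis, the same computation gives $\vol(X)\preceq\vol(X')$. Equality holds if and only if $\nu_i=\tilde\nu_i$ for all $i$ and generic arcs on $X'$ with origin $0$ lift by $\tilde\sigma$. This is the analytic form of \cite[Theorem 4.13]{CFKP19}, with no homeomorphism hypothesis.
\end{rem}

\section{An inverse which is not blow-analytic}\label{sect:counter}

We construct a compact surface which folds a circle onto a short arc drawn on the surface itself. The analytic continuation of this arc is dense in an open part of the surface. A global center containing the arc must then contain the whole surface, which is too singular for that.

Arcs whose continuation is wild are a known obstruction to global constructions; see \cite{BP18,BB19} and, for dense curves, \cite{Ada26}. Blowing up two local branches one after the other is the device of Hironaka's non-projective threefolds. Here we obtain the surface as a small deformation of an algebraic one, and the deformation provides the homeomorphism.

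\subsection{A family of surfaces}

Let $A=\PP^2=\R^2\cup L$, where $L$ is the line at infinity, and let $o$ be the origin of $\R^2$. The formula
$$\alpha_0(z)=\frac{(z,\,|z|^2z)}{(1+|z|^2)^2}$$
defines an analytic map $A\to\R^2\times\R^2$ with $\alpha_0^{-1}(0)=\{o\}\cup L$. It is an embedding elsewhere, since $(x,y)=\alpha_0(z)$ gives $|z|^2=|y|/|x|$ and $z=(1+|z|^2)^2x$. The inversion $z\mapsto z/|z|^2$ exchanges its two components. So $\alpha_0$ is the blowing-down $A\to S^2$ of $L$, followed by an immersion of $S^2$ with exactly one double point, which is transverse.

Put
$$h(z)=\frac{z_1^2}{1+|z|^2},\qquad w(s)=(\sin s,\ \sin\sqrt2s),\qquad c_\lambda=\lambda\,w\circ h:A\to\R^2\subset A.$$
The function $h$ is analytic on $A$ and takes each value in $(0,1)$ twice on $L$. The curve $w(\R)$ is dense in $[-1,1]^2$. For $\lambda$ in a small interval $\Lambda$ around $0$, define
$$\alpha_\lambda=\sum_{k\ge0}\alpha_0\circ c_\lambda^{\circ k}.$$
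For small complex $\lambda$, the map $c_\lambda$ sends a fixed complex neighborhood of $A$ into a small complex ball around $o$. On this ball, $|c_\lambda(z)|\le|z|/2$ and $\alpha_0(z)=O(|z|)$. So the series is analytic on $A\times\Lambda$, and it equals $\alpha_0$ for $\lambda=0$. We have $\alpha_\lambda=\alpha_0+\alpha_\lambda\circ c_\lambda$, whence
\begin{equation}\label{eq:fold}
\alpha_\lambda(a)=\alpha_\lambda\big(\lambda w(h(a))\big)\qquad\text{for }a\in L.
\end{equation}

Let $N\to\R^5$ be the blowing-up of the origin, with exceptional divisor $E=\PP^4$. We identify $\R^4$ with an affine chart of $E$ and view $\alpha_\lambda$ as a map into $N$.

\subsection{The homeomorphism}

Choose small balls $U'\Subset U$ in $N$ around the double point $\alpha_0(o)$. We shrink $\Lambda$ whenever necessary. The set $\alpha_\lambda^{-1}(U)$ is the disjoint union of a neighborhood $A'_\lambda$ of $o$ and a neighborhood $A''_\lambda$ of $L$. The map $\alpha_\lambda$ embeds $A'_\lambda$ onto a closed surface $P_\lambda\subset U$. It is also an embedding over $N\setminus\overline{U'}$.

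By \eqref{eq:fold}, the pull-back to $A''_\lambda$ of the ideal of $P_\lambda$ is divisible by the ideal of $L$. The quotient is the unit ideal for $\lambda=0$, by transversality, and hence for small $\lambda$. So $\alpha_\lambda|_{A''_\lambda}$ lifts to a map $\tilde\alpha_\lambda$ into the blowing-up of $U$ along $P_\lambda$, and this lift is transverse to the exceptional divisor. For $\lambda=0$ it is an embedding onto the strict transform of the second sheet. Therefore, for small $\lambda$, $\tilde\alpha_\lambda$ is an embedding onto a closed surface $Q_\lambda$.

Over $U$, blow up $P_\lambda$ and then $Q_\lambda$. Over $N\setminus\overline{U'}$, blow up the surface $\alpha_\lambda(A)$. On the overlap the two sheets are disjoint, so the two constructions agree. We get a manifold $M_\lambda$ and a proper map $M_\lambda\to N$, whose fibers over $\alpha_\lambda(A)$ have positive dimension. The composite $\pi_\lambda:M_\lambda\to\R^5$ is an isomorphism over $\R^5\setminus\{0\}$.

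Performing the construction over $N\times\Lambda$ gives a manifold $\mathcal M$ with fibers $M_\lambda$. Let $\mathcal D$ be the preimage of $E\times\Lambda$. Each center lies in $E\times\Lambda$ or in its strict transform, and the second center is transverse, in each fiber, to the first exceptional divisor. Thus $\mathcal D$ has normal crossings and $\lambda$ is a submersion on each of its strata. Also, $\mathcal D$ is proper over $\Lambda$, and the Jacobian ideal of $\mathcal M\to\R^5\times\Lambda$ is locally monomial with respect to $\mathcal D$.

By Cartan's Theorem B there is an analytic vector field $\xi$ on $\mathcal M$, tangent to $\mathcal D$, with $\xi\lambda=1$. Fix a small $\lambda\ne0$. The flow of $\xi$ gives an analytic isomorphism $\Phi$ from a neighborhood of $\pi_0^{-1}(0)$ in $M_0$ onto a neighborhood of $\pi_\lambda^{-1}(0)$ in $M_\lambda$. It matches these two compact sets, and $\Phi^*\cJ_{\pi_\lambda}=\cJ_{\pi_0}$. Hence
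$$f=\pi_\lambda\Phi\pi_0^{-1},\qquad f(0)=0,$$
is a germ of homeomorphism of $(\R^5,0)$. It is an analytic diffeomorphism outside $0$, and $|\det\mathrm df|$ lies between two positive constants.

\begin{lemma}\label{lem:dom}
Some sequence of blowings-up of $N$, with centers over $E$, factors through $M_0$. In particular, $f$ is blow-analytic.
\end{lemma}
\begin{proof}
Blow up the double point, and then the strict transform of $\alpha_0(A)$, which is a compact non-singular surface. Over $U$, the pull-back of the ideal of $P_0$ is now invertible. So there the new manifold maps to the blowing-up of $P_0$, and we can pull back the ideal of $Q_0$ as well. Away from the fiber over the double point, the product of these two ideals is the pull-back of the ideal of $\alpha_0(A)$. The product therefore extends to a global coherent ideal. It suffices to principalize this ideal.
\end{proof}

\begin{lemma}\label{lem:nodom}
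No sequence of blowings-up of a neighborhood of $E$ in $N$ factors through $M_\lambda$.
\end{lemma}
\begin{proof}
Let $N_l\to\dots\to N_0$ be a sequence of blowings-up of such a neighborhood, with centers $Z_i\subset N_i$. After shrinking $N_0$ and omitting hypersurfaces, we may assume that $\dim Z_i\le3$. Write $\alpha=\alpha_\lambda$ and $\omega=\lambda w:\R\to A$. We prove the following by induction on $i<l$:
\begin{quote}
there is a compact connected surface $A_i$, obtained from $A$ by blowing up points, on which $\alpha$ lifts to $\alpha^{(i)}:A_i\to N_i$, and $\alpha^{(i)}(A_i)\not\subset Z_i$.
\end{quote}
Assume this for all $j<i$. By (P), $A_i$ and $\alpha^{(i)}$ exist. For $j<i$, the set $B_j=(\alpha^{(j)})^{-1}(Z_j)$ is a closed nowhere dense analytic subset of $A_j$. The curve $\omega$ lifts to an analytic curve $\R\to A_j$ whose image is dense in a non-empty open set. This lift is not contained in $B_j$, so it meets $B_j$ only for a discrete set of parameters. Choose $s\in(0,1)$ outside these finitely many discrete sets. Then $N_i\to N_0$ is an isomorphism over a neighborhood of $y=\alpha(\omega(s))\in P_\lambda$.

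Let $a_+\ne a_-$ be the points of $L$ where $h=s$. By \eqref{eq:fold}, $\alpha(a_\pm)=y$. Since $\tilde\alpha_\lambda$ is transverse to the exceptional divisor, the image of $\mathrm d\alpha$ at $a_\pm$ projects onto a line in $T_yN/T_yP_\lambda$. This line is the point $\tilde\alpha_\lambda(a_\pm)$ of the exceptional fiber. The two lines are distinct because $\tilde\alpha_\lambda$ is injective. So the images of $\mathrm d\alpha$ at $\omega(s)$, $a_+$ and $a_-$ span a space of dimension $4$. If $Z_i$ contained $\alpha^{(i)}(A_i)$, its tangent space above $y$ would contain this span. This contradicts $\dim Z_i\le3$ and completes the induction.

Choosing $s$ in the same way for $i=l$, we find $y\in\alpha(A)$ such that $N_l\to N_0$ is an isomorphism over a neighborhood of $y$. If $N_l\to N_0$ factored through $M_\lambda$, then $M_\lambda\to N$ would have a continuous section over this neighborhood. The image of the section would be closed and dense in the preimage of the neighborhood. The fiber of $M_\lambda$ over $y$ would then be a single point, which it is not.
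\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $n=5$. Suppose that $f^{-1}\pi$ is analytic for some sequence of blowings-up $\pi:Y\to(\R^5,0)$. By Lemma \ref{lem:dom} and (P), after blowing up $Y$ further, $f^{-1}\pi$ lifts to $M_0$. Composing with $\Phi$, we see that $\pi$ factors through $\pi_\lambda$. By (P) again, some sequence of blowings-up of a neighborhood of $E$ in $N$ maps to $Y$ over $\R^5$. It then maps to $M_\lambda$ over $\R^5$, and hence over $N$ by density. This contradicts Lemma \ref{lem:nodom}.

For $n>5$, take $f\times\mathrm{id}_{\R^{n-5}}$. Suppose that its inverse becomes analytic on a sequence of blowings-up. A generic slice $\R^5\times\{c\}$, with $c$ small, is not contained in the union of the images of the centers. Applying (P) to this slice shows that $f^{-1}$ is blow-analytic, a contradiction.
\end{proof}

\end{document}
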